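\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
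\newcommand{\Out}{\operatorname{Out}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\normalf}{\trianglelefteq_{\!f}}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\numberwithin{equation}{section}

\title{Sylow towers and numerical rigidity of real hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By theorems of Xu and Hou, a lattice in $\PSL_2(\C)$ is determined among lattices by its finite
quotients. We show in two ways that the group structure of these quotients can be discarded. First,
two lattices are isomorphic as soon as their finite quotients realize the same pairs (order, number
of conjugacy classes). No multiplicities are needed, and neither integer can be omitted. Second, two
lattices are isomorphic as soon as their numbers of normal subgroups of index $n$ are asymptotically
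equal, or differ by $n^{o(\log n)}$. This error term is best possible. Both statements come from
theorems on profinite completions which hold for every non-elementary relatively hyperbolic,
virtually compact special group with no nontrivial finite normal subgroup, and in which the second
group is only assumed to be finitely generated.
\end{abstract}

\tableofcontents

\section{Introduction}
The profinite completion of a finitely generated group records its finite quotients together with
their multiplication tables. One can keep much cruder records. One may note only the order and the
number of conjugacy classes of each finite quotient, or one may merely count the normal subgroups of
each index. Neither record distinguishes the dihedral group of order $8$ from the quaternion group.
We prove that each of them distinguishes any two non-isomorphic lattices in $\PSL_2(\C)$, and that
the count need only be known approximately (Theorem~\ref{thm:lattice}).

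Liu \cite{Liu} showed that the profinite completion determines a finite volume hyperbolic
$3$-manifold up to finitely many possibilities. Xu \cite{Xu} and Hou \cite[Theorem~2.9]{Hou} removed
the ambiguity: lattices in $\PSL_2(\C)$ with isomorphic completions have isometric quotient
orbifolds, and $\Out(\Gamma)\cong\Out(\wh\Gamma)$. These arguments begin with an isomorphism of
profinite groups. Our work consists in producing one from numerical data, and the theorem of Xu and
Hou is used as the last step. On the counting side, Lubotzky \cite{Lub} proved that a finitely
generated group has at most $n^{C\log n}$ normal subgroups of index $n$. This growth type is attained
by nonabelian free groups and more generally by large groups \cite{Mann,BSP,HL}, so it is the same
for all lattices in $\PSL_2(\C)$.

Given a finite quotient $Q=\Gamma/N$, we build over it a tower of elementary abelian covers with
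rapidly increasing primes. The first three layers carry three free $Q$-orbits of subgroups. The
conjugacy classes of their double and triple intersections form the multiplication table of $Q$, and
each class is then marked by a layer of its own. The homology needed for these layers comes from
splittings of successive quotients of $\Gamma$, supplied by Wise's special quotient theorem. By
Sylow's theorem, any finite group of the same order has a tower of the same shape. The class number,
expanded in the primes of the tower, describes the layers well enough to recover the table.

For the counting theorems, a polynomial in counting functions at independent primes matches our
tower with a tower in the second group. The matching survives an error term because the polynomial
can be multiplied by one further, large, counting function. Counting detects only the
representations that occur in homology. We therefore transfer a lower bound for a Betti number to
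the second group and apply L\"uck approximation, to see that all the representations we need occur
there.

Section~\ref{sec:main} states the results. Sections~\ref{sec:prelim}--\ref{sec:tower} construct the
tower. Class numbers are treated in Section~\ref{sec:class}, and normal subgroup growth in
Sections~\ref{sec:count}--\ref{sec:global}.

\subsection*{Definitions and notations}
Let $\Lambda$ be finitely generated. We write $X\normalf\Lambda$ for a normal subgroup of finite
index, $\cj gS=gSg^{-1}$, and $S\preceq T$ if $S$ lies in a conjugate of $T$. The number of conjugacy
classes of a finite group $Q$ is $\cl(Q)$.

\begin{definition}
Let $a_n(\Lambda)$ be the number of normal subgroups of index $n$ in $\Lambda$, and let
\[
\cK(\Lambda)=\{(|Q|,\cl(Q)):Q\text{ is a finite quotient of }\Lambda\}\subseteq\Z^2 .
\]
For $X\normalf\Lambda$, let $F_m(X)$ be the number of subgroups of index $m$ in $X$ that are normal
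in $\Lambda$.
\end{definition}

\begin{definition}
The class $\cS$ consists of the virtually compact special groups that are non-elementary relatively
hyperbolic and have no nontrivial finite normal subgroup. The peripheral family may be empty.
\end{definition}

The class $\cS$ contains all lattices in $\PSL_2(\C)$ \cite{Agol,Wise}, the cocompact arithmetic
lattices of simplest type in $\operatorname{Isom}(\HH^n)$ for every $n\geq2$ \cite{HW12}, and the
nonabelian free groups of finite rank.

\begin{definition}
A sequence of prime powers $\rho_i=r_i^{k_i}$ is \emph{rapid over $d$} if
$r_j>d\rho_1\cdots\rho_{j-1}$ for all $j$. It is \emph{independent} if $r_i$ does not divide
$|\GL_{k_j}(\F_{r_j})|$ for $i<j$.
\end{definition}

Characters are those of complex representations with finite image. For a character $\theta$ of a
finitely generated group $K$, afforded by $V$, put $h(K,\theta)=\dim H_1(K,V)$. If $\theta$ is
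irreducible and trivial on $Y\normalf K$, this is the multiplicity of $\theta$ in $H_1(Y,\C)$. The
number $h(K,\theta)$ is additive in $\theta$, Galois invariant, and unchanged by induction. It is at
most $\theta(1)$ times the number of generators of $K$. For a finite $p$-group $P$ we write $P^*$
for the $\F_p$-vector space of its linear characters of order dividing $p$.

\section{Main theorems}\label{sec:main}
We state the results on profinite completions first, and then their consequence for lattices.

\begin{theorem}\label{thm:class}
Let $\Gamma\in\cS$ and let $Q$ be a finite quotient of $\Gamma$. Then $\Gamma$ has a finite quotient
$H$ such that every finite group with the same order and class number as $H$ maps onto $Q$.
Consequently, a finitely generated group $\Delta$ satisfies $\cK(\Gamma)\subseteq\cK(\Delta)$ if and
only if there is a continuous epimorphism $\wh\Delta\to\wh\Gamma$.
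\end{theorem}

\begin{theorem}\label{thm:growth}
Let $\Gamma\in\cS$ and let $\Delta$ be a finitely generated group with $\wh\Delta\not\cong\wh\Gamma$.
There is $c>0$ such that each of the inequalities
\[
|a_n(\Gamma)-a_n(\Delta)|>c\,a_n(\Gamma),\qquad |a_n(\Gamma)-a_n(\Delta)|>n^{c\log n}
\]
holds for infinitely many $n$.
\end{theorem}

\begin{theorem}\label{thm:linear}
Let $\Gamma_1,\ldots,\Gamma_\nu\in\cS$ have pairwise non-isomorphic profinite completions, and let
$c_1,\ldots,c_\nu\in\C\setminus\{0\}$. There is $c>0$ such that
$\bigl|\sum_ic_ia_n(\Gamma_i)\bigr|>n^{c\log n}$ for infinitely many $n$.
\end{theorem}

\subsection*{Numerical rigidity in dimension three}
\begin{theorem}\label{thm:lattice}
For lattices $\Gamma,\Delta<\PSL_2(\C)$, possibly with torsion, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The orbifolds $\HH^3/\Gamma$ and $\HH^3/\Delta$ are isometric.
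\item $\cK(\Gamma)=\cK(\Delta)$.
\item $a_n(\Delta)=(1+o(1))\,a_n(\Gamma)$ as $n\to\infty$.
\item $|a_n(\Gamma)-a_n(\Delta)|\leq n^{o(\log n)}$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither coordinate can be dropped in (b), since the cyclic quotients of a lattice with $b_1>0$
realize every order and every class number. In (d), $o$ cannot be replaced by $O$, since by
\cite{Lub} the condition would then hold for all pairs of lattices. We do not decide whether a
bounded ratio suffices in (c), or whether the numbers of all subgroups of each index determine a
lattice. For a general $\Delta$, and in higher dimensions, our conclusions concern only the
completions.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
We use two standard facts \cite{RZ}. If $\Gamma,\Delta$ are finitely generated and every finite
quotient of $\Gamma$ is a quotient of $\Delta$, then $\wh\Delta$ maps onto $\wh\Gamma$. Finitely
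generated profinite groups are Hopfian. Recall also that a group of order prime to $r$ which acts on
a finite $r$-group, trivially on its Frattini quotient, acts trivially.

\begin{lemma}\label{lem:sylow}
Let $\rho_1,\ldots,\rho_s$ be rapid over $d$, and put $n=d\rho_1\cdots\rho_s$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item A group of order $n$ has a unique normal subgroup of index $d\rho_1\cdots\rho_j$ for each
$0\leq j\leq s$.
\item If the sequence is independent, the normal subgroup of index $d$ is nilpotent, and for every
finitely generated $\Lambda$ we have
$a_n(\Lambda)=\sum_X\prod_iF_{\rho_i}(X)$, summed over the normal subgroups $X$ of index $d$.
\item Two multisets of at most $d$ divisors of $n/d$ with the same sum are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
The Sylow $r_s$-subgroup has index less than $r_s$, so it is normal, and (i) follows by induction.
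Under independence, Sylow subgroups for the earlier primes $r_i$ centralize it, which gives
nilpotence. A normal subgroup of index $n$ in $\Lambda$ is then uniquely an intersection of normal
subgroups of indices $\rho_i$ in some $X$. This proves (ii). For (iii), two distinct divisors of
$n/d$ have ratio greater than $d$, as one sees at the largest prime where they differ. After common
terms are cancelled, a largest remaining term would exceed the whole sum on the other side.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $Y\leq X$ be normal of finite index in $\Lambda$, and let $r$ be a prime not dividing $[X:Y]$.
Then $F_{r^k}(Y)-F_{r^k}(X)$ is the number of $Z\normalf\Lambda$ of index $r^k$ in $Y$ such that $X$
acts nontrivially on the Frattini quotient of $Y/Z$.
\end{lemma}
\begin{proof}
By the Schur--Zassenhaus theorem, $X/Z=(Y/Z)\rtimes B$. The action on the Frattini quotient is
trivial exactly when this product is direct. In that case $B=Z^+/Z$ for a unique
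$Z^+\normalf\Lambda$ of index $r^k$ in $X$. Every such $Z^+$ arises, from $Z=Z^+\cap Y$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $K_2\leq K_1$ be normal of finite index in a finitely generated group $K$, with $K_1/K_2$ a
$p$-group. Suppose that $p\nmid[K:K_1]$ and that $H_1(K_1,\Z)$ has no $p$-torsion. For every
character $\tau$ of $K/K_2$ there is a character $\tau_1$ of $K/K_1$ of the same degree with
$h(K,\tau)\leq h(K,\tau_1)$.
\end{lemma}
\begin{proof}
Reduce $\tau$ modulo a prime above $p$ and pass to the semisimplification $M$. Neither operation
decreases $\dim H_1$. The normal $p$-subgroup $K_1/K_2$ acts trivially on $M$, so $M$ lifts to a
character $\tau_1$ of $K/K_1$. By the hypotheses on $p$, the space
$H_1(K,M)=(H_1(K_1,\F_p)\otimes M)_{K/K_1}$ has dimension $h(K,\tau_1)$.
\end{proof}

We need L\"uck's approximation theorem \cite{Luck} in its sofic form \cite{ES}. Let $\Lambda$ be
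finitely presented, $R\trianglelefteq\Lambda$, and let $H_n\leq\Lambda$ have finite index. Suppose
that for each $g\in\Lambda$ the proportion of points of $\Lambda/H_n$ fixed by $g$ tends to $1$ if
$g\in R$, and to $0$ otherwise. Then $b_1(H_n)/[\Lambda:H_n]$ converges to a limit depending only on
$\Lambda$ and $R$.

\begin{proposition}\label{prop:descent}
For a finitely generated group $\Lambda$ and an integer $c\geq1$ there is $\ell_0$ with the following
property. Let $Y\leq X$ be normal of finite index in $\Lambda$, with $X/Y$ nilpotent and $\Lambda/X$
nilpotent of class at most $c$. Suppose that $[\Lambda:Y]$ has at most $c$ prime divisors, all greater
than $\ell_0$, and that $b_1(Y)\geq[\Lambda:Y]$. Then $b_1(K)\geq[\Lambda:K]$ for every subgroup
$K\geq Y[X,X]$.
\end{proposition}
\begin{proof}
Write $\beta(K)=b_1(K)/[\Lambda:K]$. Suppose that $(X_n,Y_n,K_n)$ is a counterexample for $\ell_0=n$.
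After passing to a subsequence, each element of $\Lambda$ lies either in almost all $Y_n$ or in only
finitely many. The elements of the first kind form a normal subgroup $R$. Let $B$ be the commutator
subgroup of the $(c+1)$st term of the lower central series of $\Lambda$, so that $B\leq[X_n,X_n]$.
Finitely generated abelian-by-nilpotent groups satisfy the maximal condition on normal subgroups
\cite{Hall}. Hence $RB/B$ is normally generated by finitely many elements of $R$, and
$R\leq Y_nB\leq K_n$ for large $n$. Fix one such subgroup $K=K_n$. It has $\beta(K)<1$.

Finitely many relations of $\Lambda$ determine $H_1(K,\Q)$. So there is a finitely presented group
mapping onto $\Lambda$ in which the preimage of $K$ has the same first Betti number as $K$. Replace
$\Lambda$ by this group and all subgroups by their preimages. We still have
$\beta(Y_n)\geq1>\beta(K)$. Since $R\leq K$, the approximation theorem applies to both sequences
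$Y_n$ and $K\cap Y_n$ with the same $R$. Thus $\lim\beta(K\cap Y_n)\geq1$.

By Hadamard's inequality for the boundary matrices of covers of the presentation complex, the
torsion of $H_1(H,\Z)$ has order at most $e^{C[\Lambda:H]}$ for all $H$ of finite index, with $C$
depending only on $\Lambda$. If $H/H'$ is a finite $p$-group, the composition factors of $\F_p[H/H']$
are trivial, so
\[
\beta(H')\leq\frac{\dim H_1(H,\F_p)}{[\Lambda:H]}\leq\beta(H)+\frac C{\log p}.
\]
One passes from $K$ to $K\cap Y_n$ in at most $2c$ such steps, with primes tending to infinity. Hence
$\lim\beta(K\cap Y_n)\leq\beta(K)<1$, a contradiction.
\end{proof}

\section{Splittings by special quotients}\label{sec:split}
The geometry of $\Gamma$ enters the proofs only through the following notion.

\begin{definition}\label{def:adm}
A subgroup $N\normalf\Gamma$ is \emph{admissible} if there are normal subgroups
$R_0\leq\cdots\leq R_4$ of $\Gamma$ contained in $N$, cocompact actions of $N$ without inversions on
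trees $T_1,\ldots,T_4$, and an epimorphism $\varphi:N\to\Z$, such that:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the graph $N\backslash T_i$ has negative Euler characteristic, $R_{i-1}$ acts trivially on
$T_i$, and $R_i$ contains all edge stabilizers of $T_i$;
\item $\varphi(R_4)=0$, and the normalizer of $\ker\varphi$ in $\Gamma$ is $N$.
\end{enumerate}
\end{definition}

Let $\Lambda\in\cS$ and let $\cC$ be a finite family of subgroups of infinite index. We call
$(\Lambda,\cC)$ \emph{fillable} if either $\Lambda$ is hyperbolic and the members of $\cC$ are
quasiconvex, or $\Lambda$ is hyperbolic relative to $\cC$. The group acts properly on a proper
hyperbolic space, namely the Cayley graph in the first case and the cusped space in the second. For a
loxodromic element $a$, let $E(a)$ be the stabilizer of its pair of endpoints, and let $E^+(a)$ be
the subgroup fixing both. These groups are virtually cyclic.

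\begin{theorem}[Wise, Einstein]\label{thm:sqt}
Let $(\Lambda,\cC)$ be fillable and $N\normalf\Lambda$. There are finite index subgroups
$C'\leq C\cap N$, for $C\in\cC$, such that the quotient of $\Lambda$ by their normal closure is
hyperbolic and virtually compact special.
\end{theorem}
The first case is the special quotient theorem \cite[Chapter~12]{Wise}, applied to the subgroups
$C\cap N$. The second is \cite[Theorem~2]{Ein}.

A subgroup of the fundamental group of a compact special cube complex is \emph{convex} if it acts
cocompactly on a convex subcomplex of the universal cover. In a relatively hyperbolic group, all full
relatively quasiconvex subgroups are convex \cite[Theorem~1.1]{SW}. This covers peripheral subgroups,
loxodromic cyclic subgroups, and quasiconvex subgroups of hyperbolic groups.

\begin{theorem}[Haglund--Wise, Shepherd]\label{thm:wall}
Let $G$ be the fundamental group of a compact special cube complex. Let $A,B_1,\ldots,B_m$ be convex
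subgroups with $A\cap\cj gB_j=1$ for all $g\in G$ and all $j$. Then some finite index subgroup $G'$
admits a homomorphism to $A$ that is the identity on $G'\cap A$ and is trivial on every
$G'\cap\cj gB_j$.
\end{theorem}
\begin{proof}
Represent the subgroups by local isometries of compact cube complexes. By \cite[Theorem~1.7]{Shep},
for each $j$ there is a finite special cover in which the elevations of $A$ and $B_j$ embed, and those
of $B_j$ have trivial wall projection onto those of $A$. These properties pass to further finite
covers, so one cover serves all $j$. Take the canonical completion of the based elevation of $A$. The
canonical retraction sends the preimage of any subcomplex into its wall projection
\cite[Section~3]{HW12}, so it induces the required homomorphism.
\end{proof}

The next lemma uses a small cancellation argument of a standard kind; compare \cite{Ols}.

\begin{lemma}\label{lem:gamma}
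Let $(\Lambda,\cC)$ be fillable and $N_0\normalf\Lambda$. There is a loxodromic $\gamma\in N_0$ with
$E(\gamma)=\langle\gamma\rangle$ such that no nontrivial power of $\gamma$ is conjugate into a member
of $\cC$.
\end{lemma}
\begin{proof}
Choose a loxodromic $a\in N_0$ with the last property. Any loxodromic element will do in the
peripheral case; for the quasiconvex case see \cite[Proposition~1]{Min}. After passing to a power,
$a$ is central in $E^+(a)$. Distinct conjugates of $E(a)$ have finite intersection, and $\Lambda$ has
no nontrivial finite normal subgroup. So there are conjugates $a_1,\ldots,a_k$ of $a$, with $k\geq3$
and with pairwise disjoint pairs of endpoints, such that $\bigcap_iE(a_i)=1$. Put
$\gamma=a_1^na_2^{2n}\cdots a_k^{kn}$.

For large $n$, the periodic path spelled by $\gamma$ is a quasigeodesic with constants independent of
$n$. The syllable $a_i^{in}$ follows a translate of the axis of $a$ for a length $in\tau+O(1)$, where
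$\tau$ is the stable translation length of $a$. By properness, distinct translates of that axis have
uniformly bounded coarse overlap. So the translates followed by the syllables are the only ones whose
overlap with the axis of $\gamma$ exceeds $n\tau/2$. An element $g\in E(\gamma)$ permutes them,
preserving or reversing their order and preserving overlaps up to $O(1)$. The periodic sequence
$1,2,\ldots,k$ has no symmetries other than shifts by full periods. After multiplication by a power
of $\gamma$, the element $g$ therefore preserves each of these translates with its direction. Then
$g\in E^+(a_1)$, so $g$ commutes with $a_1$. It follows that $g\in E^+(a_2)$, and so on. Hence $g=1$.

If a nontrivial power of $\gamma$ were conjugate into a quasiconvex $C\in\cC$, a segment of length
about $n\tau$ in the axis of $a$ would lie uniformly close to a coset of $C$. For large $n$, the
pigeonhole principle would conjugate a nontrivial power of $a$ into $C$.
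\end{proof}

\begin{lemma}\label{lem:fill}
Let $(\Lambda,\cC)$ be fillable and $N_0\normalf\Lambda$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There are $N\normalf\Lambda$ inside $N_0$ and an epimorphism $\varphi:N\to\Z$, vanishing on
$N\cap\cj gC$ for all $g\in\Lambda$ and $C\in\cC$, whose kernel has normalizer $N$.
\item There is an epimorphism from $\Lambda$ to a hyperbolic group in $\cS$, with kernel inside
$N_0$, under which every member of $\cC$ has finite image.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $N_0\neq\Lambda$ and that $N_0$ is compact special. Take $\gamma$ from
Lemma~\ref{lem:gamma}. The subgroups $\cj g{\langle\gamma\rangle}$ for $g\notin N_0$, and
$N_0\cap\cj gC$ for $g\in\Lambda$, meet $\langle\gamma\rangle$ trivially. They form finitely many
conjugacy classes of convex subgroups of $N_0$. Theorem~\ref{thm:wall} gives $N_1\normalf\Lambda$
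inside $N_0$ and $\varphi_1:N_1\to\Z$ which vanishes on their intersections with $N_1$, but not on
$N_1\cap\langle\gamma\rangle$. In particular, no element outside $N_0$ preserves the line
$\Q\varphi_1$. Repeat the construction with $N_1$ in place of $N_0$ to get $N_2$ and $\varphi_2$.

Let $E\leq H^1(N_2,\Q)$ be spanned by the $\Lambda$-orbits of $\varphi_1$ and $\varphi_2$. An element
acting on $E$ as a scalar preserves $\Q\varphi_2$, so it lies in $N_1$ and fixes $\varphi_1$. It
therefore belongs to the kernel $N$ of the action on $E$. We have $N_2\leq N\leq N_1$ and
$E\leq H^1(N,\Q)$. Take a primitive integral class $\varphi\in E$ outside the finitely many
eigenspaces of the nontrivial elements of $\Lambda/N$. This proves (i).

Apply Theorem~\ref{thm:sqt} to $N$, obtaining $\Lambda/R$. Then $R\leq N$, and all conjugates of
$\varphi$ vanish on $R$. Two of them are linearly independent, so $\Lambda/R$ is non-elementary. Its
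maximal finite normal subgroup $R^+/R$ centralizes a subgroup of finite index and so fixes $\varphi$.
Hence $R^+\leq N$, and $\Lambda/R^+$ is the group required in (ii).
\end{proof}

\begin{lemma}\label{lem:tree}
A hyperbolic group in $\cS$ has a finite index subgroup $K$ acting cocompactly and without inversions
on a tree $T$, with quasiconvex edge stabilizers of infinite index, such that $K'\backslash T$ has
negative Euler characteristic for every $K'$ of finite index in $K$.
\end{lemma}
\begin{proof}
Pass to a compact special subgroup of finite index. Each hyperplane of the cube complex gives an
action on a tree, and distances in the universal cover are sums of distances in these trees. So one
of the actions has unbounded orbits. Let $T$ be its minimal subtree. The edge stabilizers are
quasiconvex, of infinite index, and separable \cite{HW08}. The tree $T$ has no leaves. It is not a
line, since an infinite quasiconvex normal subgroup has finite index. By separability there is a
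finite index normal subgroup $K$ such that all vertices of $K\backslash T$ have valence at least two
and one has valence at least three. Then $b_1(K\backslash T)\geq2$. The same holds for $K'$, because
the image of $\pi_1(K'\backslash T)$ in $\pi_1(K\backslash T)$ has finite index.
\end{proof}

\begin{proposition}\label{prop:adm}
If $\Gamma\in\cS$, every $N_0\normalf\Gamma$ contains an admissible subgroup.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:fill}(ii), applied to the peripheral family, gives $R_0\leq N_0$ with $\Gamma/R_0$
hyperbolic and in $\cS$. For $i=1,\ldots,4$, choose $N_i\normalf\Gamma$ with
$R_{i-1}\leq N_i\leq N_{i-1}$ such that $N_i/R_{i-1}$ is torsion-free and acts on a tree $T_i$ as in
Lemma~\ref{lem:tree}. Lemma~\ref{lem:fill}(ii) gives $R_i$ between $R_{i-1}$ and $N_i$ such that
$\Gamma/R_i$ is hyperbolic and in $\cS$, and the edge stabilizers of $T_i$ have finite image in it.
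Finally apply Lemma~\ref{lem:fill}(i) to $\Gamma/R_4$ and the empty family, to get $\varphi$ and
$N\leq N_4$ with $N/R_4$ torsion-free. Every $N/R_i$ is torsion-free, so the edge stabilizers of $N$
on $T_i$ lie in $R_i$.
\end{proof}

\section{Sylow towers}\label{sec:tower}
Fix an admissible subgroup $N\neq\Gamma$, with the data of Definition~\ref{def:adm}. Put $Q=\Gamma/N$
and $d=|Q|$.

\begin{lemma}\label{lem:regular}
Let $R_i\leq K_1\trianglelefteq K\leq N$, where $1\leq i\leq4$ and $K_1$ has finite index. Let $\F$ be
a field whose characteristic does not divide $[K:K_1]$. Then $\Hom(K_1/R_{i-1},\F)$ contains $[N:K]$
copies of the regular representation of $K/K_1$.
\end{lemma}
\begin{proof}
Let $N\backslash T_i$ have $e$ edges and $v<e$ vertices. As $K_1$ contains all edge stabilizers, the
$1$-cochains of $K_1\backslash T_i$ form a free $\F[K/K_1]$-module of rank $e[N:K]$. The $0$-cochains
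form a summand of a free module of rank $v[N:K]$. By semisimplicity, $H^1(K_1\backslash T_i,\F)$
contains a free module of rank $[N:K]$. This cohomology group embeds equivariantly in
$\Hom(K_1/R_{i-1},\F)$.
\end{proof}

\begin{definition}\label{def:type}
Let $X\leq S<B$ have finite index in a group $\Lambda$. Assume that $X$ and $B$ are normal, that $S$
has normalizer $B$, that $B/S$ is cyclic, and that all primes dividing $[B:X]$ exceed $[\Lambda:B]$.
An $\F_p[\Lambda/X]$-module has \emph{type $S$} if it is the direct sum of the $[\Lambda:B]$
translates of a line $L$ on which $B$ acts with kernel $S$.
\end{definition}

In such a module, the line $gL$ has stabilizer $B$, and its nonzero vectors have stabilizer
$\cj gS$. The stabilizer in $B$ of any other nonzero vector is an intersection of at least two
distinct conjugates of $S$. The orbit of such a vector therefore has more than $[\Lambda:S]$ elements.

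\begin{lemma}\label{lem:layer}
Let $X\leq S<B$ be as in Definition~\ref{def:type}, with $\Lambda=\Gamma$, $B\leq N$ and $R_i\leq X$
for some $i\geq1$. For every prime $p\equiv1\pmod{[\Gamma:X]}$ there is $Y\normalf\Gamma$ with
$R_{i-1}\leq Y\leq X$ such that $X/Y$ is an elementary abelian $p$-group and $(X/Y)^*$ has type $S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, $\Hom(X/R_{i-1},\F_p)$ contains a line on which $B$ acts with kernel $S$.
Its translates afford distinct characters of $B$, so their sum is direct. Let $Y$ be their common
kernel.
\end{proof}

\subsection*{Construction of the tower}
We choose primes $\ell_1,\ell_2,\ell_3,p_1,\ldots,p_t$ in this order, where $t=3+3d+d^2$. \emph{Each
prime is taken sufficiently large in terms of everything chosen before it.} The same convention
applies to the primes added in later sections. Only finitely many lower bounds are imposed on each
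prime, and the congruences below can be met by Dirichlet's theorem.

Take each $\ell_k$ to be a primitive root modulo the earlier ones, and put
$A_k=\varphi^{-1}(\ell_k\Z)$. For $g\notin N$, the classes $\varphi$ and $g\varphi$ are linearly
independent modulo every large prime. Hence $A_k$ has normalizer $N$. Let $X$ be the normal core of
$A_1\cap A_2\cap A_3$. It contains $R_4$, and $W=N/X$ is a product of three elementary abelian
$\ell_k$-groups of rank at most $d$. Let $S_1,\ldots,S_t$ be the following subgroups, in the order
displayed, where $x,y$ range over $Q$:
\begin{equation}\label{eq:list}
A_1,\ A_2,\ A_3;\qquad A_1\cap\cj xA_2,\quad A_2\cap\cj xA_3,\quad A_1\cap\cj xA_3;\qquad
A_1\cap\cj xA_2\cap\cj{xy}A_3 .
\end{equation}
They are pairwise nonconjugate and have normalizer $N$. Each $N/S_j$ is cyclic, of squarefree order
$e_j$.

Take $p_j\equiv1\pmod{[\Gamma:X]}$ and a primitive root modulo $p_i$ for all $i<j$.
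Lemma~\ref{lem:layer} gives a quotient $P_j$ of $X/R_3$, of order $p_j^d$, with $P_j^*$ of type $S_j$.
Let $Y_j$ be the kernel of $X\to P_1\times\cdots\times P_j$, and put $Y_0=X$ and $Y=Y_t$. Then
$R_3\leq Y$. The orders of the Sylow subgroups of $W$ form an independent sequence, rapid over $d$.
The orders of the $P_j$ form an independent sequence, rapid over $[\Gamma:X]$.

The inclusions in \eqref{eq:list} determine $Q$. The last step of the proof is the classical fact
that isotopic groups are isomorphic \cite{Albert}.

\begin{lemma}\label{lem:latin}
Let $W'$ be a nilpotent normal subgroup of index $d$ in a finite group $G'$. For $1\leq j\leq t$, let
$S_j'$ be a subgroup of index $e_j$ in $W'$ whose normalizer is $W'$. Suppose that, for $i<j$, we have
$S_j'\preceq S_i'$ if and only if $S_j\preceq S_i$. Then $G'/W'\cong Q$.
\end{lemma}
\begin{proof}
Put $Q'=G'/W'$ and $A_k'=S_k'$ for $k\leq3$. A subgroup $\cj x{A_1'}\cap\cj y{A_2'}\cap\cj z{A_3'}$
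determines $x,y,z\in Q'$, since it lies in only one subgroup of index $\ell_k$ in $W'$ for each $k$.
Its conjugacy class corresponds to the orbit of $(x,y,z)$ under left multiplication. The same applies
to double intersections.

By comparison of indices, the partner of $A_1\cap\cj xA_2$ is conjugate to
$A_1'\cap\cj{\alpha(x)}{A_2'}$ for a unique $\alpha(x)\in Q'$. Distinct $x$ give nonconjugate
subgroups, so $\alpha:Q\to Q'$ is bijective. Define $\beta$ from $A_2\cap\cj xA_3$ and $\gamma$ from
$A_1\cap\cj xA_3$ in the same way. The partner of $A_1\cap\cj xA_2\cap\cj{xy}A_3$ is conjugate to some
$A_1'\cap\cj{x'}{A_2'}\cap\cj{x'y'}{A_3'}$. Its three inclusions in double intersections give
$x'=\alpha(x)$, $y'=\beta(y)$ and $x'y'=\gamma(xy)$. Thus $\gamma(xy)=\alpha(x)\beta(y)$. Eliminating
$\beta$ and $\gamma$ by means of the cases $x=1$ and $y=1$ gives
$\alpha(xy)=\alpha(x)\alpha(1)^{-1}\alpha(y)$. So $x\mapsto\alpha(x)\alpha(1)^{-1}$ is an isomorphism.
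\end{proof}

\section{Class numbers}\label{sec:class}
A finite group $G$ has $|G|\cl(G)$ ordered commuting pairs. If $G$ acts on a finite abelian group
$P$, Clifford theory gives $\cl(P\rtimes G)=\sum\cl(G_\chi)$, summed over representatives $\chi$ of
the orbits in $\Irr(P)$. Hence
\begin{equation}\label{eq:class}
|G|\cl(P\rtimes G)=\sum_{gh=hg}\bigl|\Irr(P)^{\langle g,h\rangle}\bigr| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The second assertion follows from the first. By Proposition~\ref{prop:adm} we may assume that
$Q=\Gamma/N$ as in Section~\ref{sec:tower}. Add one more prime $p_{t+1}$, a primitive root modulo
$p_1,\ldots,p_t$. Let $P_{t+1}$ be the quotient of $N$ by the normal core of
$\varphi^{-1}(p_{t+1}\Z)$. It is elementary abelian of rank at most $d$, and $\Gamma$ acts on it with
kernel $N$. Put $P=P_1\times\cdots\times P_{t+1}$ and $G=\Gamma/X$, and let $H\cong P\rtimes G$ be the
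quotient of $\Gamma$ by the kernel of $X\to P$.

Let $H'$ have the same order and class number as $H$. By Lemma~\ref{lem:sylow} and the
Schur--Zassenhaus theorem, $H'=P'\rtimes G'$, where $P'=\prod_jP_j'$ and $|P_j'|=|P_j|$. Moreover
$G'$ has a nilpotent normal Hall subgroup $W'$ of index $d$.

\step{Step 1. The groups $P'$ and $W'$ are abelian.}
We have $|P|/|G|\leq\cl(H)=\cl(H')\leq|G|\cl(P')$. If $P_j'$ were nonabelian, it would have at most
$2|P_j|/p_j$ irreducible characters, and then $p_j\leq2|G|^2$. So $P'$ is abelian.

For a commuting pair in $G$, write $|\Irr(P_j)^{\langle g,h\rangle}|=p_j^{f_j(g,h)}$, and define $f_j$
on commuting pairs in $G'$ likewise. The sums \eqref{eq:class} for $H$ and $H'$ are equal and have at
most $|G|^2$ terms. By Lemma~\ref{lem:sylow}(iii), their terms agree. So there is a bijection between
the commuting pairs of $G$ and those of $G'$ which preserves every $f_j$.

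The function $f_{t+1}$ is maximal exactly on the pairs that centralize the last layer. In $G$ these
are the $|W|^2$ pairs in $W$. So the centralizer $C$ of $P_{t+1}'$ in $G'$ has $|C|\cl(C)=|W|^2$. Its
order is then prime to $d$, whence $C\leq W'$. It follows that $C=W'$ is abelian, and that the
bijection carries $W\times W$ onto $W'\times W'$.

\step{Step 2. The kernels of the weights.}
Let $j\leq t$. The composition factors of $\Irr(P_j')$ under $W'$ form a $G'$-invariant multiset
$\Omega_j$ of $d$ homomorphisms $W'\to\F_{p_j}^\times$. Since the action is coprime, $f_j(g,h)$ counts
those that kill $g$ and $h$. Therefore
\[
\sum_{W'\times W'}f_j=\sum_{\psi\in\Omega_j}|\ker\psi|^2,\qquad
\sum_{W'\times W'}f_if_j=\sum_{\psi\in\Omega_i,\ \psi'\in\Omega_j}|\ker\psi\cap\ker\psi'|^2 .
\]
The same formulas hold in $W$, where the kernels are the conjugates of $S_j/X$. The sums on the right
have at most $d^2$ terms, each dividing $|W|^2$. By Lemma~\ref{lem:sylow}(iii), the terms are the same
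in $W$ and in $W'$. This has three consequences.
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item The kernels of the members of $\Omega_j$ are $d$ distinct subgroups of index $e_j$. Call this
set $\cT_j$.
\item For $i<j$, the number of inclusions of a member of $\cT_j$ in a member of $\cT_i$ is $d$ if
$S_j\preceq S_i$, and is $0$ otherwise. In the first case each member of $\cT_j$ lies in exactly one
member of $\cT_i$, because it has cyclic quotient.
\item If $e_j=\ell_a\ell_b$, then distinct members of $\cT_j$ intersect in a subgroup of index
$\ell_a^2\ell_b^2$.
\end{enumerate}

\step{Step 3. The group $G'/W'$ acts freely on each $\cT_j$.}
Let $a<b\leq3$. By (2) and (3), the $d$ sets $\cT_j$ with $e_j=\ell_a\ell_b$ are the graphs of
$G'$-equivariant bijections $\cT_a\to\cT_b$. They are pairwise disjoint, so they cover
$\cT_a\times\cT_b$. Suppose that $z\in G'$ fixes a member of some $\cT_j$. By (2), it fixes a member
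of $\cT_1\cup\cT_2\cup\cT_3$, and the bijections show that it fixes them all. By (1), it then fixes
every member of $\Omega_1\cup\Omega_2\cup\Omega_3$. These homomorphisms have trivial common kernel,
because $(1,1)$ is the only pair in $W\times W$ with $f_1=f_2=f_3=d$. Hence $z$ centralizes $W'$.

If $z\notin W'$, the abelian group $\langle z,W'\rangle$ contains at least $4|W|^2$ commuting pairs.
But $Q$ acts faithfully on $W$, so \eqref{eq:class} applied to $G=W\rtimes Q$ gives
$|G|\cl(G)\leq|W|^2(1+d^2/\ell_1)<2|W|^2$. Thus $z\in W'$.

Each $\cT_j$ is therefore a single conjugacy class of subgroups with normalizer $W'$. By (2) and
Lemma~\ref{lem:latin}, $G'/W'\cong Q$.
\end{proof}

\section{Counting normal subgroups}\label{sec:count}
Fix $\Gamma\in\cS$. We first find large counting functions. Part (i) below is a form of the known
lower bound for large groups \cite{Mann,BSP,HL}. We need it at every scale, so we give the argument.

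\begin{lemma}\label{lem:amplify}
There are $\Gamma_*\normalf\Gamma$ and integers $k_0,M$ such that every $X\normalf\Gamma$ inside
$\Gamma_*$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For each prime $r>[\Gamma:X]$ there is $c>0$ such that, for all large $m$, some power
$\rho\leq m$ of $r$ satisfies $F_\rho(X)\geq m^{c\log m}$.
\item For each multiple $D$ of $[\Gamma:X]$ there are arbitrarily large primes $r$ with
$\gcd(D,|\GL_{k_0}(\F_r)|)\leq M$ such that $\rho=r^{k_0}$ satisfies $F_\rho(X)\geq1$, and
$F_\rho(X)\geq F_\rho(X')$ for all $X'\normalf\Gamma$ of index dividing $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_*$ be admissible and $k_0=b_1(N_*)$. Given $D$, take a large prime $r\equiv3\pmod8$ which is a
primitive root modulo $\ell^2$ for every odd prime $\ell\mid D$. As in Minkowski's bound for finite
subgroups of $\GL_{k_0}(\Q)$, the exponent of such an $\ell$ in $|\GL_{k_0}(\F_r)|$ is
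$\sum_{i\geq0}\lfloor k_0/(\ell^i(\ell-1))\rfloor$, and the exponent of $2$ is bounded in terms of
$k_0$. So $\gcd(D^2,|\GL_{k_0}(\F_r)|)\leq M$ for some $M$ depending only on $k_0$. Let $\Gamma_*$ be
the intersection of $N_*$ with all subgroups of index at most $M$ in $\Gamma$.

For (ii), Lemma~\ref{lem:diff} gives $F_\rho(X)\geq F_\rho(N_*)\geq1$. Put $Y=X\cap X'$, whose index
divides $D^2$. If $Z\normalf\Gamma$ has index $\rho$ in $Y$, then $\Gamma$ acts on the Frattini
quotient of $Y/Z$ through a group of order at most $M$. So $X$ acts trivially, and
Lemma~\ref{lem:diff} gives $F_\rho(X)=F_\rho(Y)\geq F_\rho(X')$.

For (i), put $d=[\Gamma:X]$. By Definition~\ref{def:adm}(a), $X$ maps onto a free group $\mathsf F$ of
rank two. Let $(\mathsf F_j)$ be the lower exponent-$r$ central series of $\mathsf F$. By Witt's
formula, $u_j=\dim\mathsf F_j/\mathsf F_{j+1}$ has order of magnitude $2^j/j$. Let $X_j$ be the normal
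core in $\Gamma$ of the preimage of $\mathsf F_j$. It contains the $j$th term of the same series for
$X$, so it maps onto $\mathsf F_j$. Thus $X_j/X_{j+1}$ is a semisimple $\F_r[\Gamma/X]$-module of
dimension between $u_j$ and $du_j$. Some simple module occurs in it with multiplicity
$\mu\geq u_j/d$, which gives at least $r^{\lfloor\mu^2/4\rfloor}$ submodules of one codimension. The
corresponding normal subgroups have index at most $r^{d(u_1+\cdots+u_j)}$ in $X$. For the largest $j$
such that this bound is at most $m$, the number $u_j$ has order of magnitude $\log m$.
\end{proof}

\subsection*{Equivalent normal subgroups}
Fix finitely generated groups $\Lambda_1=\Gamma,\Lambda_2,\ldots,\Lambda_\nu$. Let $\cN_d$ be the
disjoint union of their sets of normal subgroups of index $d$. It is finite. Fix also a nonprincipal
ultrafilter $\omega$ on the positive integers. For a set $A$ of primes put
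\[
\delta(A)=\limsup_{w\to\infty}\ \lim_{m\to\omega}\frac{|A\cap[1,m^w]|}{\pi(m^w)},
\]
where $\pi$ is the prime counting function. The function $\delta$ is monotone and subadditive, and it
equals the natural density among the primes when that exists. We use it because it lets us choose
primes of polynomially related sizes from different sets.

\begin{definition}
Two members $X,X'$ of $\cN_d$ are \emph{equivalent}, written $X\sim X'$, if
$\delta\{r:F_{r^k}(X)\neq F_{r^k}(X')\}=0$ for every $k\geq1$.
\end{definition}

For each $d$ choose $\kappa$ and $\eta>0$ such that any two inequivalent members of $\cN_d$ are
distinguished, for some $k\leq\kappa$, on a set of primes with $\delta>2\eta$. For a prime $p$, let
$B_p$ be the set of primes $r$ such that $p$ divides $|\GL_\kappa(\F_r)|$. Apart from $p$ itself, it
lies in at most $\kappa^2$ residue classes modulo $p$. So $\delta(B_p)<\eta$ when $p$ is large in
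terms of $d$.

\begin{proposition}\label{prop:match}
Let $b_n=\sum_ic_ia_n(\Lambda_i)$, where $c_i\in\C$ and $c_1\neq0$. Suppose that
\begin{equation}\label{eq:small}
|b_n|\leq n^{o(\log n)}\qquad\text{or}\qquad|b_n|\leq o(1)\,a_n(\Gamma).
\end{equation}
Then every $X\normalf\Gamma$ inside $\Gamma_*$ is equivalent to a normal subgroup of some $\Lambda_i$
with $i\geq2$.
\end{proposition}
\begin{proof}
Suppose not. Let $d=[\Gamma:X]$, and let $X_1,\ldots,X_s$ be the members of $\cN_d$ not equivalent to
$X$. Fix a prime $r_0>d$ with $\delta(B_{r_0})<\eta$. For a suitable $k_j\leq\kappa$, let $U_j$ be the
set of primes $r\notin B_{r_0}$ such that $F_{r^{k_j}}$ is constant on the class of $X$ and takes a
different value at $X_j$. We have $\delta(U_j)>\eta$.

We can therefore choose integers $w_j\geq3+\kappa(w_1+\cdots+w_{j-1})$, and then arbitrarily large
$m$, such that each $U_j$ has more than $\eta\pi(m^{w_j})$ elements up to $m^{w_j}$. Choose in turn
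$r_j\in U_j$ with $m^{w_j-1}<r_j\leq m^{w_j}$ and $r_j\notin B_{r_i}$ for $1\leq i<j$. This is
possible for large $m$: since $r_i>m$, only $O(m^{w_j-1})$ integers are excluded. Put
$\rho_j=r_j^{k_j}$. The sequence $(\rho_j)$ is independent and rapid over $dm$.

Let $\rho$ be a further prime power which, placed first or last, gives an independent sequence that
is rapid over $d$. Consider the function
\[
F_\rho\cdot\prod_{j=1}^s\bigl(F_{\rho_j}-F_{\rho_j}(X_j)\bigr)
\]
on $\cN_d$. It vanishes outside the class of $X$. That class consists of subgroups of $\Gamma$, and on
it the product over $j$ is a constant nonzero integer. Sum the function over $\cN_d$, with weight
$c_i$ on the subgroups of $\Lambda_i$. Expanding the product and applying Lemma~\ref{lem:sylow}(ii),
we get
\begin{equation}\label{eq:isolate}
|c_1|F_\rho(X)\leq\sum_{J\subseteq\{1,\ldots,s\}}|b_{n_J}|\prod_{j\notin J}F_{\rho_j}(X_j),
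\qquad n_J=d\rho\prod_{j\in J}\rho_j .
\end{equation}

In the first case of \eqref{eq:small}, let $\rho\leq m$ be the power of $r_0$ given by
Lemma~\ref{lem:amplify}(i), placed first. There are at most $r^{k^3}$ groups of order $r^k$, so
$F_{\rho_j}(X_j)\leq m^{O(1)}$. Also $n_J\leq m^{O(1)}$. The right side of \eqref{eq:isolate} is thus
at most $m^{o(\log m)}$, while the left side is at least $|c_1|m^{c\log m}$. This is impossible for
large $m$.

In the second case, fix $m>M$ and the $\rho_j$. Take $\rho$ from Lemma~\ref{lem:amplify}(ii) with
$D=d\rho_1\cdots\rho_s$, placed last, and let it tend to infinity. Lemma~\ref{lem:sylow}(ii) gives
$a_{n_J}(\Gamma)=O(F_\rho(X))$. The right side of \eqref{eq:isolate} is then $o(F_\rho(X))$, which is
impossible since $F_\rho(X)\geq1$.
\end{proof}

\begin{lemma}\label{lem:parent}
Let $X,X'\in\cN_d$, and let $Y\leq X$ and $Y'\leq X'$ be equivalent members of $\cN_{dp^a}$. If the
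prime $p$ is sufficiently large in terms of $d$, then $X\sim X'$.
\end{lemma}
\begin{proof}
For $k\leq\kappa$ and $r\notin B_p$, Lemma~\ref{lem:diff} gives $F_{r^k}(X)=F_{r^k}(Y)$ and
$F_{r^k}(X')=F_{r^k}(Y')$. So for each such $k$ the set of primes distinguishing $X$ from $X'$ has
$\delta\leq\delta(B_p)<\eta$.
\end{proof}

Let $Y\leq X$ be normal of finite index in $\Lambda$. An irreducible character $\theta$ of
$\Lambda/Y$ is \emph{new} for $(X,Y)$ if it is nontrivial on $X$ and $h(\Lambda,\theta)>0$. Let
$D(X,Y)$ be the least degree of a new character, or $\infty$ if there is none. For $u$ prime to
$[\Lambda:Y]$, let $\Theta_u(X,Y)$ be the set of new characters of degree $D(X,Y)$ that are fixed by
the Galois automorphism $\sigma_u:\zeta\mapsto\zeta^u$.

\begin{lemma}\label{lem:probe}
Let $Y\leq X$ and $Y'\leq X'$, with $X\sim X'$ and $Y\sim Y'$. Then $D(X,Y)=D(X',Y')$, and for each
$u$ there is a bijection $\Theta_u(X,Y)\to\Theta_u(X',Y')$ preserving $h$.
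\end{lemma}
\begin{proof}
Let $r$ be a large prime. The $\F_r[\Lambda/Y]$-module $H_1(Y,\F_r)$ is semisimple, and its Brauer
character is the character of $H_1(Y,\C)$. Simple modules correspond to $\sigma_r$-orbits of
irreducible characters, and the dimension of a simple module is the sum of the degrees in its orbit.
By Lemma~\ref{lem:diff}, $F_{r^k}(Y)-F_{r^k}(X)$ vanishes for $k<D(X,Y)$. For $k=D(X,Y)$ it counts
only simple quotients, and equals
\[
\sum_{\theta\in\Theta_r(X,Y)}\bigl(1+r+\cdots+r^{h(\Lambda,\theta)-1}\bigr).
\]
For each $k$, these differences agree on the two sides for infinitely many primes in each invertible
residue class modulo $[\Lambda:Y]$. The class $1$ shows that the least degrees agree. The class $u$
then gives an identity of polynomials in $r$, which determines the multiset of values of $h$.
\end{proof}

\section{Realization of finite quotients}\label{sec:real}
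\begin{proposition}\label{prop:real}
Let $N\neq\Gamma$ be admissible. There is $Z_2\normalf\Gamma$ inside $N$ with the following property.
If $Z_2$ is equivalent to a normal subgroup of $\Delta\in\{\Lambda_2,\ldots,\Lambda_\nu\}$, then
$\Gamma/N$ is a quotient of $\Delta$.
\end{proposition}
\begin{proof}
Take the tower of Section~\ref{sec:tower}. The lower bounds on its primes may now depend on the groups
$\Lambda_i$. As each $\cN_d$ is finite, they can be fixed before any subgroup of $\Delta$ is selected.

\step{Step 1. Two more layers.}
Let $q_1$ be a further prime. The $\Gamma/Y$-module $\Hom(Y/R_2,\F_{q_1})$ contains the regular
representation of $N/Y$, by Lemma~\ref{lem:regular}. It also contains the restriction of $\varphi$,
whose line has stabilizer $N$. So no nontrivial element of $\Gamma/Y$ acts as a scalar. As $q_1$ is
large, some vector is an eigenvector of no nontrivial element. Its kernel $S$ has index $q_1$ in $Y$
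and normalizer $Y$. Let $Z_1\geq R_2$ be the normal core of $S$. For a last prime $q_2$,
Lemma~\ref{lem:layer} gives $Z_2\geq R_1$ with $(Z_1/Z_2)^*$ of type $S$.

Suppose that $Z_2\sim Z_2'\normalf\Delta$. By Lemma~\ref{lem:sylow}(i), $\Delta$ has normal subgroups
\[
N'\geq X'=Y_0'\geq Y_1'\geq\cdots\geq Y_t'=Y'\geq Z_1'\geq Z_2'
\]
with the same indices as their counterparts in $\Gamma$. Applying Lemma~\ref{lem:parent} to one prime
at a time, we see that each is equivalent to its counterpart. By Lemma~\ref{lem:sylow}(ii), $N'/X'$ is
nilpotent and $X'/Y'=P_1'\times\cdots\times P_t'$ with $|P_j'|=p_j^d$.

A linear character $\chi$ of a normal Hall subgroup of a finite group extends uniquely to a character
of the same order of any larger subgroup that fixes it. We denote such extensions by $\tilde\chi$.
The character induced from $\tilde\chi$ is irreducible exactly when that subgroup is the full
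stabilizer of $\chi$.

\step{Step 2. We have $b_1(Y')\geq[N':Y']$.}
Let $\chi\in(Z_1/Z_2)^*$ have stabilizer $S$, and put $\theta=\Ind_S^\Gamma\tilde\chi$. By
Lemma~\ref{lem:regular} with $i=1$, we have $h(\Gamma,\theta)=h(S,\tilde\chi)\geq q_1[N:Y]$. No
nontrivial element of $(Z_1/Z_2)^*$ has a smaller orbit than $\chi$, so $\theta\in\Theta_1(Z_1,Z_2)$.
Lemma~\ref{lem:probe} gives an irreducible character $\theta'$ of $\Delta/Z_2'$, of degree
$q_1[\Delta:Y']$, with $h(\Delta,\theta')\geq q_1[N':Y']$.

Let $\tau$ be an irreducible constituent of $\theta'|_{Y'}$. Its degree divides both $\theta'(1)$ and
$[Y':Z_2']$, so $\tau(1)\leq q_1$. Since $\theta'$ occurs in $\Ind_{Y'}^\Delta\tau$, we have
$h(Y',\tau)\geq q_1[N':Y']$. On the other hand, Lemma~\ref{lem:reduce}, applied first with $q_2$ and
then with $q_1$, gives $h(Y',\tau)\leq\tau(1)b_1(Y')$.

\step{Step 3. Nonvanishing of homology.}
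We claim that
\begin{equation}\label{eq:active}
h(K,\tilde\chi)>0\qquad\text{whenever }\chi\in\textstyle\prod_j(P_j')^*,\ \ X'\leq K\leq N',
\ \text{ and $K$ fixes }\chi .
\end{equation}
The corresponding statement in $\Gamma$ holds by Lemma~\ref{lem:regular}, because $R_3\leq Y$. In
$\Delta$, let $m$ be the order of $\chi$. By Step~2, Proposition~\ref{prop:descent} applies to
$\Lambda=N'$ with $c=t+3$. The kernel of $\tilde\chi$ contains $Y'[X',X']$, so
\[
\sum_{a\bmod m}h(K,\tilde\chi^a)=b_1(\ker\tilde\chi)\geq m .
\]
If $h(K,\tilde\chi)=0$, the terms with $a$ prime to $m$ vanish by Galois invariance. At most $mt/p_1$
terms remain, and each is bounded in terms of $\Delta$ and $[\Gamma:X]$. As $p_1$ is large, this is
impossible.

\step{Step 4. The subgroups $S_j'$.}
Fix $j$. Since $P_j^*$ has type $S_j$, the statement \eqref{eq:active} for $\Gamma$ gives
$D(Y_{j-1},Y_j)=de_j$. By Lemma~\ref{lem:probe}, $D(Y_{j-1}',Y_j')=de_j$. Write $\Theta_u$ and
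$\Theta_u'$ for the sets attached to these two pairs.

Let $1\neq\chi\in(P_j')^*$ have stabilizer $I(\chi)$ in $\Delta$, and put $K=I(\chi)\cap N'$. By
\eqref{eq:active}, the character $\Ind_K^\Delta\tilde\chi$ has a new constituent, and that
constituent has degree at least $de_j$. Consequently
\begin{equation}\label{eq:min}
[N':I(\chi)\cap N']\leq e_j\quad\Longrightarrow\quad I(\chi)\leq N',\quad[N':I(\chi)]=e_j,\quad
\Ind_{I(\chi)}^\Delta\tilde\chi\in\Theta_1' .
\end{equation}
Some $\chi$ satisfies the hypothesis. Indeed, a member of $\Theta_1'$ has degree $de_j<p_j$, so its
constituents on $P_j'$ are linear and nontrivial. Let $\chi$ be a power of one of them having order
$p_j$. Then $[\Delta:I(\chi)]$ divides $de_j$. The index $[N':I(\chi)\cap N']$ divides this number and
is prime to $d$, so it divides $e_j$. Put $S_j'=I(\chi)$. As $N'/X'$ is nilpotent and $e_j$ is
squarefree, $S_j'$ is normal in $N'$ with cyclic quotient.

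\step{Step 5. The subgroup $S_j'$ has normalizer $N'$, and $(P_j')^*$ has type $S_j'$.}
Let $E\neq0$ be the subspace of $(P_j')^*$ fixed by $S_j'$. By \eqref{eq:min}, each of its nontrivial
elements has stabilizer exactly $S_j'$. Suppose that the normalizer of $S_j'$ is larger than $N'$. It
then contains an element $g$ whose order modulo $X'$ is a prime $a\mid d$. As $a\mid p_j-1$, there is
$1\neq\chi\in E$ with $g\chi=\chi^u$ for some $u$, which we take prime to $[\Gamma:Y_j]$. Since
$g\notin S_j'$, the order of $u$ modulo $p_j$ is $a$. The character $\Ind_{S_j'}^\Delta\tilde\chi$ is
fixed by $\sigma_u$. So $\Theta_u'$ is nonempty, and by Lemma~\ref{lem:probe} so is $\Theta_u$.

The constituents on $P_j$ of a member of $\Theta_u$ form an orbit of size at most $de_j$ that is
closed under taking $u$th powers. Each therefore lies on one of the $d$ distinguished lines of
$P_j^*$, and some element of $\Gamma$ acts on that line by the scalar $u$. But the stabilizer of the
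line is $N$, which acts through a group of order $e_j$, prime to $a$. This contradiction shows that
the normalizer is $N'$.

The space $E$ is a sum of faithful linear characters of $N'/S_j'$. Its $d$ translates thus have no
$N'$-constituent in common, and their sum is direct. Since $\dim(P_j')^*\leq d$, the space $E$ is a
line, $P_j'$ is elementary abelian, and $(P_j')^*$ has type $S_j'$.

\step{Step 6. Inclusions.}
Let $i<j$. Choose $u$ to be a primitive root modulo $p_i$, and congruent to $1$ modulo the part of
$[\Gamma:Y_j]$ prime to $p_i$. A member of $\Theta_1$ that is trivial on $P_i$ is fixed by $\sigma_u$.
One that is nontrivial on $P_i$ is not fixed, since it would otherwise have at least $p_i-1>de_j$
distinct constituents on $P_i$.

A member of $\Theta_1$ lies over a character $(\chi_1,\ldots,\chi_j)$ of $P_1\times\cdots\times P_j$
with $\chi_j\neq1$ and with an orbit of size at most $de_j$. After conjugation, the stabilizer of this
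character is $S_j$. If $\chi_i\neq1$, then $S_j$ fixes a nontrivial element of $P_i^*$, so
$S_j\preceq S_i$. Conversely, if $S_j\preceq S_i$, choose nontrivial $\chi_i$ and $\chi_j$ fixed by
$S_j$. By \eqref{eq:active}, the extension of $\chi_i\chi_j$ to $S_j$ induces a member of $\Theta_1$
that is nontrivial on $P_i$. Hence
\[
S_j\preceq S_i\quad\Longleftrightarrow\quad|\Theta_u|<|\Theta_1| .
\]
By Steps~3 and~5, the same argument applies in $\Delta$. Lemma~\ref{lem:probe} now shows that
$S_j\preceq S_i$ if and only if $S_j'\preceq S_i'$. By Lemma~\ref{lem:latin},
$\Delta/N'\cong\Gamma/N$.
\end{proof}

\section{Global rigidity}\label{sec:global}
\begin{proposition}\label{prop:onto}
Under the hypotheses of Proposition~\ref{prop:match}, there is a continuous epimorphism
$\wh\Lambda_i\to\wh\Gamma$ for some $i\geq2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:adm}, there is a descending cofinal sequence of proper admissible subgroups
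$N\leq\Gamma_*$. By Propositions~\ref{prop:match} and~\ref{prop:real}, each $\Gamma/N$ is a quotient
of some $\Lambda_i$ with $i\geq2$. One value of $i$ occurs infinitely often, and every finite quotient
of $\Gamma$ is then a quotient of $\Lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If no $c$ works, then $b_n=a_n(\Delta)-a_n(\Gamma)$ satisfies \eqref{eq:small}.
Proposition~\ref{prop:onto} gives an epimorphism $\Phi:\wh\Delta\to\wh\Gamma$, whose kernel is
nontrivial by assumption. Now $b_n$ is the number of open normal subgroups of index $n$ in
$\wh\Delta$ that do not contain $\ker\Phi$. Choose one such subgroup $U$, of index $d$ say, so small
that $\Phi(U)$ is the closure of some $X\normalf\Gamma$ inside $\Gamma_*$. The injection
$Z\mapsto U\cap\Phi^{-1}(\overline Z)$ shows that $b_{d\rho}\geq F_\rho(X)$ for every $\rho$.

With $\rho$ from Lemma~\ref{lem:amplify}(i), this contradicts the first alternative in
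\eqref{eq:small}. With $\rho$ from Lemma~\ref{lem:amplify}(ii) for $D=d$, we have
$a_{d\rho}(\Gamma)\leq a_d(\Gamma)F_\rho(X)$ and $F_\rho(X)\geq1$, which contradicts the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By the Hopf property, the existence of an epimorphism is a partial order on the groups
$\wh\Gamma_i$. Number them so that no other one maps onto $\wh\Gamma_1$. By
Proposition~\ref{prop:onto}, the sequence $\sum_ic_ia_n(\Gamma_i)$ does not satisfy \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Condition (a) implies the others. Both lattices belong to $\cS$. Under (b), Theorem~\ref{thm:class}
gives epimorphisms in both directions between $\wh\Gamma$ and $\wh\Delta$, so
$\wh\Gamma\cong\wh\Delta$ by the Hopf property. Under (c) or (d), Theorem~\ref{thm:growth} gives the
same conclusion. The orbifolds are then isometric by \cite[Theorem~2.9]{Hou}, or by \cite{Xu} and
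Mostow--Prasad rigidity.
\end{proof}

\subsection*{Obstruction from finite normal subgroups}
The condition on finite normal subgroups in the definition of $\cS$ cannot be omitted.

\begin{proposition}
Let $\mathsf F$ be free of rank two, and let $D_8$ and $Q_8$ be the two nonabelian groups of order
$8$. The hyperbolic, virtually compact special groups $\mathsf F\times D_8$ and $\mathsf F\times Q_8$
have the same set $\cK$ and the same numbers $a_n$, but non-isomorphic profinite completions.
\end{proposition}
\begin{proof}
For every finite quotient $Q$ of $\mathsf F$, the groups $Q\times D_8$ and $Q\times Q_8$ have the same
character table. A character table determines the normal subgroups, together with the orders and
class numbers of the corresponding quotients. Letting $Q$ increase proves the first assertion. As
$\wh{\mathsf F}$ is torsion-free, the torsion elements of the two completions form $D_8$ and $Q_8$
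respectively.
\end{proof}

\end{document}
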